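\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\title{On multifold $1$-perfect codes\\ over non-prime-power alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\mu$-fold $1$-perfect code is a set of $q$-ary words of length $n$ that has exactly $\mu$ elements in every ball of radius $1$. If $q$ is a prime power, the parameters of such codes are known; for other $q$, the existence of nontrivial examples has been an open problem. We prove that for every $q$ and every fixed density of the code, the sphere-packing and Lloyd conditions are sufficient for all large $n$. In particular, a number in $(0,1)$ is the density of a $q$-ary multifold $1$-perfect code if and only if it is a fraction whose denominator divides a power of $q$. The codes are obtained from a more general existence theorem for perfect colorings of Hamming graphs with two eigenvalues. The case $\mu=1$ remains open.
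\end{abstract}

\section{Introduction}

The vertices of the \emph{Hamming graph} $H(n,q)$ are the words of length $n$ over an alphabet of size $q\ge2$, and its edges join the words at Hamming distance $1$. Its eigenvalues are $\theta_w=(q-1)n-qw$, $0\le w\le n$. A map from the vertex set onto $[r]=\{1,\dots,r\}$ is a \emph{perfect $r$-coloring} if the number of color-$j$ neighbors of a color-$i$ vertex is determined by $i$ and $j$; these numbers form the \emph{quotient matrix}. By $I$ and $J$, we denote the identity and the all-one matrices.

A nonempty proper set $C$ of vertices is a \emph{$\mu$-fold $1$-perfect code}, or a \emph{multifold $1$-perfect code}, if it meets each radius-$1$ ball in exactly $\mu$ vertices. Write the \emph{density} $|C|/q^n$ of such a code as $s/r$ in lowest terms. Double counting gives $\mu=((q-1)n+1)s/r$. Moreover, the characteristic function of $C$ minus $s/r$ is an eigenfunction with eigenvalue $-1$. Hence,
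\begin{equation}\label{eq:nec}
r\mid q^n,\qquad r\mid (q-1)n+1,\qquad n\equiv1\pmod q .
\end{equation}
The first two relations are the \emph{sphere-packing condition}, and the last one is the \emph{Lloyd condition}. What is known about their sufficiency depends on the alphabet.

\begin{itemize}
\item If $q$ is a prime power, the problem is solved. For prime $q$, see \cite[Section~14.2]{CHLL}. The parameters for all prime powers were characterized by Krotov~\cite{Krotov}, and Bespalov~\cite{Bespalov} did the same for the Doob graphs.

\item If $q$ is not a prime power, it is a classical open question whether there is a $1$-perfect code ($\mu=1$) with $n>1$. Golomb and Posner~\cite{GP} excluded the first case $q=6$, $n=7$, and Lenstra~\cite{Lenstra} excluded group codes. Krotov and Potapov~\cite{KP} state the existence of nontrivial multifold $1$-perfect codes over these alphabets as an open problem. The densities $j/q$ are easy to get: require the sum of the first $((q-1)n+1)/q$ symbols to lie in a given $j$-subset of $\ZZ_q$. We know of no earlier example with any other density.

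\item Multifold $1$-perfect codes are the perfect $2$-colorings with eigenvalue $-1$. General constructions of perfect $2$-colorings are due to Fon-Der-Flaass~\cite{FDF} for $q=2$ and to Bespalov et al.~\cite{BKMTV} for arbitrary $q$. Adding a nonessential coordinate increases the eigenvalue by $q-1$, so small eigenvalues are the difficult ones.
\end{itemize}

In this work, we solve the problem from~\cite{KP} for every alphabet. We show that for fixed $q$ and $r$, conditions~\eqref{eq:nec} are sufficient for all large $n$; moreover, the whole space splits into $r$ codes of density $1/r$ (Theorem~\ref{th:codes}). More generally, we construct perfect $r$-colorings with quotient matrix $cJ+\theta I$ for all large admissible parameters with $\theta\ge-\varepsilon rc$, where $\varepsilon=\varepsilon(q,r)>0$ (Theorem~\ref{th:col}).

We first solve the defining linear equations in integers and then turn the solution into a $\{0,1\}$-valued one. This general plan comes from design theory \cite{GJ,Wilson,KLP,Keevash}. In our case, only a certain part of the Fourier expansion may be changed at the second stage. So the main task is to find an integer solution for which the remaining part is almost constant.

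Section~\ref{s:bg} introduces the algebraic tools. In Section~\ref{s:round}, we prove the rounding lemma used at the second stage, and in Section~\ref{s:int}, we find the integer solution. The two are combined in Section~\ref{s:main}, which contains the main theorems.

\section{Background}\label{s:bg}

\subsection{Characters and check systems}

Let $P$ be the set of prime divisors of $q$. For $p\in P$, we denote by $q_p$ the largest power of $p$ dividing $q$; for $S\subseteq P$, we put $q_S=\prod_{p\in S}q_p$. A finite abelian group is called \emph{elementary} if it is a direct product of groups $\ZZ_p$ with $p\in P$. Such a group $G$ is the product of its $p$-components $G_p$. As the alphabet, we take the elementary group $A$ of order $q$.

We write the group $\widehat G$ of complex characters of $G$ multiplicatively. The \emph{type} of $\chi\in\widehat G$ is the set of $p\in P$ such that $\chi$ is nontrivial on $G_p$. Linear algebra over each $\ZZ_p$ gives the following fact.
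\begin{itemize}
\item[(U)] \emph{If $\chi\in\widehat G$ has type $S$ and $h$ is uniformly distributed on $\Hom(A,G)$, then $\chi\circ h$ is uniformly distributed on the $q_S$ characters of $A$ whose type is a subset of $S$.}
\end{itemize}

A \emph{check system} on $G$ is a list $\cL=(\ell_1,\dots,\ell_n)$ of homomorphisms from $A$ to $G$; repetitions and zero homomorphisms are allowed. Its \emph{length} is $|\cL|=n$. The \emph{syndrome} of $x\in A^n$ is $\sigma(x)=\sum_i\ell_i(x_i)$. The \emph{weight} of $\chi\in\widehat G$ is
\[
\wt_{\cL}(\chi)=|\{i:\chi\circ\ell_i\ne1\}|.
\]
Zero homomorphisms do not affect the weights. For a map $f$ into $[r]$, we denote by $f_j$ the characteristic function of $f^{-1}(j)$.

The next lemma is a form of the standard description of perfect colorings with two eigenvalues, cf.\ \cite[Section~2.2]{KV}.

\begin{lemma}\label{l:eig}
Let $\cL$ be a check system of length $n$ on $G$, let $w>0$, and let $f:G\to[r]$. Suppose that each $f_j-1/r$ is a linear combination of characters of weight $w$. Then $f\circ\sigma$ is a perfect $r$-coloring of $H(n,q)$ with quotient matrix $\frac{qw}{r}J+\theta_wI$.
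\end{lemma}
\begin{proof}
If $\chi$ has weight $w$, then $\chi\circ\sigma$ is a character of $A^n$ with exactly $w$ nontrivial factors, and so it is an eigenfunction with eigenvalue $\theta_w$. Therefore, the sum of $f_j\circ\sigma$ over the neighbors of $x$ equals
\[
\frac{(q-1)n}{r}+\theta_w\Big(f_j(\sigma(x))-\frac1r\Big)=\frac{qw}r+\theta_wf_j(\sigma(x)).
\]
Since $qw/r>0$, all colors occur.
\end{proof}

\begin{remark}\label{r:add}
If $q$ is not a prime power, then additive codes give no densities other than multiples of $1/q$. Indeed, let a subgroup of $A^n$ be a multifold $1$-perfect code, and let $D\le\widehat A^{\,n}$ be its dual. The density is $1/|D|$, and all nontrivial words of $D$ have the same weight $w>(1-1/q)n$.

For two words of coprime orders, the support of the product is the union of the supports. So, if $|D|$ is not a prime power, then all nontrivial words have the same support. The projection to one coordinate of this support is injective, and $|D|$ divides $q$.

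If $|D|$ is a power of $p$ not dividing $q$, then $|D|\ge2q_p$ and $q\ge2q_p$. Counting the average weight in $D$, we get
\[
1-\frac1{q_p}\ge\frac wn\Big(1-\frac1{|D|}\Big)>\Big(1-\frac1{2q_p}\Big)^2,
\]
which is false.
\end{remark}

\subsection{Signed check systems}

A \emph{signed check system} on $G$ is a formal integer combination of elements of $\Hom(A,G)$. The weights are extended to signed systems by linearity. For a subgroup $H$ of an elementary group $G$, put $c(H)=|H|/\gcd(|H|,q)$.

\begin{lemma}\label{l:signed}
There is a signed check system that consists of homomorphisms into $H$ and gives weight $c(H)$ to every character of $G$ that is nontrivial on $H$.
\end{lemma}
\begin{proof}
For a subgroup $V$, let $z_V(\chi)$ be $1$ if $\chi$ is trivial on $V$, and $0$ otherwise. We show by induction on $|H|$ that
\begin{equation}\label{eq:z}
c(H)z_H=\sum_V n_Vz_V
\end{equation}
for some integers $n_V$, where $V$ runs over the subgroups of $H$ of order dividing $q$.

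If $|H|$ divides $q$, this is trivial. Otherwise, $|H_p|>q_p$ for some $p$, and $H$ has a subgroup $V_0$ with $H/V_0\cong\ZZ_p^2$. Let $V_1,\dots,V_{p+1}$ be the subgroups strictly between $V_0$ and $H$. A nontrivial character of $H/V_0$ is trivial on exactly one $V_i/V_0$, and so
\[
p\,z_H=z_{V_1}+\dots+z_{V_{p+1}}-z_{V_0}.
\]
Each of $c(V_0),\dots,c(V_{p+1})$ divides $c(H)/p$. Multiplying by $c(H)/p$ and using the induction hypothesis, we get~\eqref{eq:z}.

Every $V$ in~\eqref{eq:z} is the image of some $\ell_V\in\Hom(A,H)$. At the trivial character, \eqref{eq:z} reads $\sum n_V=c(H)$. Hence, the weight function of $\sum n_V\ell_V$ is $\sum n_V(1-z_V)=c(H)(1-z_H)$.
\end{proof}

\section{Colorings of a box with prescribed line sums}\label{s:round}

In this section, $r\ge2$ is fixed. A \emph{box} is a set $\Omega=[N_1]\times\dots\times[N_k]$ with all $N_i\ge2$. A \emph{line} is obtained by fixing all coordinates but one. A \emph{cube} is a subset $Y_1\times\dots\times Y_k$ with all $|Y_i|=2$.

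An \emph{array} is a map $B:\Omega\to\mathbb R^r$ such that $\sum_jB(y)_j=1$ for every $y$. The numbers $B(y)_j$ are its \emph{entries}, and $\|\cdot\|$ denotes the maximum absolute value of an entry. We identify a coloring $\Omega\to[r]$ with the array whose values are the corresponding standard basis vectors $\mathbf e_j$. Two arrays are \emph{equivalent} if they have the same sum over every line. An array is \emph{$\delta$-admissible} if all its entries are at least $\delta$ and it is equivalent to an array with integer, possibly negative, entries.

We say that $\Omega$ is \emph{$\delta$-flexible} if the following holds for every $\delta$-admissible array $B$:
\begin{itemize}
\item[(a)] $B$ is a convex combination of colorings equivalent to $B$;
\item[(b)] every coloring of a cube extends to a coloring of $\Omega$ equivalent to $B$.
\end{itemize}

\begin{lemma}\label{l:flex}
Let $0<\delta<1$. The box $[N]$ is $\delta$-flexible for $N\ge2/\delta$. If a box $\Omega$ is $(\delta/4)$-flexible, then $\Omega\times[N]$ is $\delta$-flexible for all sufficiently large $N$.
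\end{lemma}
\begin{proof}
The box $[N]$ has only one line. The sum of $B$ over it is an integer vector with coordinates at least $\delta N\ge2$ and total $N$. This gives (b), while (a) is the integrality of the transportation polytope.

Now let $\Omega=[N_1]\times\dots\times[N_k]$ be $(\delta/4)$-flexible. Call a map from a box to $\mathbb R^r$ \emph{null} if all its line sums vanish and each of its values has coordinate sum $0$. For $j<r$ and for $y\in\Omega$ with all $y_i\ne1$, define the \emph{switch}
\[
W_{y,j}=(\mathbf 1_{\{y_1\}}-\mathbf 1_{\{1\}})\otimes\dots\otimes(\mathbf 1_{\{y_k\}}-\mathbf 1_{\{1\}})\otimes(\mathbf e_j-\mathbf e_r).
\]
It is a null map on $\Omega$ supported on a cube. A null map $u$ is determined by its entries $u(y)_j$ with $y$ and $j$ as above. Therefore,
\begin{equation}\label{eq:switch}
u=\sum_{y,j}u(y)_jW_{y,j}.
\end{equation}
Let $d$ be the number of switches, and put $M=\lceil N^{2/3}\rceil$. All bounds on $N$ below depend only on $\Omega$, $r$, and $\delta$.

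Let $B$ be a $(\delta/2)$-admissible array on $\Omega\times[N]$. Its layers $B^t=B(\cdot,t)$ are $(\delta/2)$-admissible arrays on $\Omega$. We construct a random coloring $C$ with layers $C^t$ in three steps.

\begin{itemize}
\item[(i)] Choose a set $T\subset[N]$ of size $2dM+2$. For every switch $W$ and every sign, reserve $M$ elements $t$ of $T$. For each of them, choose a coloring $C^t$ equivalent to $B^t$ such that $C^t\pm W$, with the given sign, is also a coloring. This is possible by (b), because the requirement concerns only one cube. For the two remaining $t\in T$, choose any colorings $C^t$ equivalent to $B^t$.

\item[(ii)] The map $\Delta=\sum_{t\in T}(B^t-C^t)$ is null, and $\|\Delta\|\le|T|$. For $t\notin T$, put
\[
\widetilde B^t=B^t+\frac{\Delta}{N-|T|}.
\]
This array is equivalent to $B^t$, and it is $(\delta/4)$-admissible if $N$ is large. Using (a), choose independent random colorings $C^t$, $t\notin T$, equivalent to $B^t$ and with expectation $\widetilde B^t$.

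\item[(iii)] Consider the null map
\[
u=\sum_{t\in[N]}(B^t-C^t)=\sum_{t\notin T}(\widetilde B^t-C^t).
\]
Its entries are integers, because the line sums of $B$ are integer vectors. Each entry has expectation $0$ and variance at most $N$. By Chebyshev's inequality, $\|u\|\le M$ with probability at least $1-r|\Omega|N/M^2$; we call this event \emph{success}. In the case of success, add the switches from the expansion~\eqref{eq:switch} of $u$ to the layers reserved for them, at most one to each layer.
\end{itemize}

After a success, each $C^t$ is a coloring equivalent to $B^t$, and $\sum_tC^t=\sum_tB^t$. So $C$ is equivalent to $B$. The two unreserved layers in (i) can be any two layers, their colorings can be prescribed on a cube of $\Omega$, and they are not changed later. This proves (b) for $\Omega\times[N]$.

To prove (a), choose $T$ uniformly at random. Every entry of the expectation of $C$ conditioned on success differs from the entry of $B$ by at most
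\[
\frac{|T|}{N}+\frac{|T|}{N-|T|}+\frac{r|\Omega|N}{M^2}.
\]
The three terms account for the event $t\in T$, for the difference $\widetilde B^t-B^t$, and for the conditioning. For large $N$, the sum is at most $\delta/4$. We have shown the following.
\begin{itemize}
\item[(*)] \emph{Every $(\delta/2)$-admissible array on $\Omega\times[N]$ is within distance $\delta/4$ of the convex hull of the colorings equivalent to it.}
\end{itemize}

Finally, let $B$ be $\delta$-admissible, and let $K$ be the convex hull of the colorings equivalent to $B$. If $B\notin K$, then there is a linear functional $\Lambda$ with $\Lambda(C-B)<0$ for all $C\in K$. Let $v$ maximize $\Lambda$ among the null maps on $\Omega\times[N]$ of norm at most $\delta/2$; clearly, $\Lambda(v)\ge0$. The array $B+v$ is $(\delta/2)$-admissible and equivalent to $B$. By (*), we have $B+v=C+v'$, where $C\in K$ and $v'$ is null with $\|v'\|\le\delta/4$. Then $\Lambda(v)<\Lambda(v')\le\Lambda(v)/2$, a contradiction.
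\end{proof}

Starting with a $(\delta/4^{k-1})$-flexible box $[N_1]$ and adding one side at a time, we obtain the statement that will be used.

\begin{corollary}\label{c:round}
For all primes $p_1,\dots,p_k$, all $\delta\in(0,1)$, and all $N_0$, there are powers $N_i\ge N_0$ of $p_i$ such that every $\delta$-admissible array on $[N_1]\times\dots\times[N_k]$ is equivalent to a coloring.
\end{corollary}

\section{An integer solution}\label{s:int}

In this section, $r\ge2$ divides a power of $q$, and $R$ is the elementary group of order $r$. We put $\eta=1/(2q)$ and $\omega=e^{2\pi i/q}$.

\subsection{Regular and balanced characters}

We will subdivide coordinates many times, and it is convenient to index them by intervals. Let $\Gamma$ be the group of all functions $\gamma:[0,1)\to\widehat A$ that are, for some $m$, constant on each interval $[\frac{i-1}m,\frac im)$. For every such $m$, a pair $\chi=(\psi,\gamma)\in\widehat R\times\Gamma$ defines the character
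\[
(x_0,x_1,\dots,x_m)\mapsto\psi(x_0)\prod_{i=1}^m\gamma\big(\tfrac{i-1}m\big)(x_i)
\]
of $R\times A^m$, and all characters of this group arise in this way. So we call the pairs themselves characters. For $\zeta\in\Gamma$, we write $\chi\zeta=(\psi,\gamma\zeta)$.

By a \emph{combination}, we mean a finite linear combination of elements of $\widehat R\times\Gamma$ with coefficients in $\ZZ[1/q]$. It defines a function on $R\times A^m$ for every suitable $m$. Replacing $m$ by a multiple composes this function with a surjection, the summation over blocks of coordinates. Hence, the set of its values does not depend on $m$. For two combinations, we write $g\equiv g'$ if all values of $g-g'$ lie in $\ZZ[\omega]$.

The sum of the characters in a subgroup of order $N$ takes only the values $0$ and $N$. So, for a subgroup $Z\le\Gamma$ of order $N$,
\begin{equation}\label{eq:replace}
c\chi\equiv-c\sum_{\zeta\in Z\setminus\{1\}}\chi\zeta\qquad\text{whenever } cN\in\ZZ .
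\end{equation}

We define the following probability vectors, indexed by the subsets $S$ of $P$:
\begin{itemize}
\item $\pi(S)$ is the proportion of characters of $A$ that have type $S$;
\item $\nu_\gamma(S)$ is the measure of the set of $t$ such that $\gamma(t)$ has type $S$;
\item $\nu_\psi(S)$ is the proportion of $\ell\in\Hom(A,R)$ such that $\psi\circ\ell$ has type $S$;
\item $\nu_\chi=\eta\nu_\psi+(1-\eta)\nu_\gamma$ for $\chi=(\psi,\gamma)$.
\end{itemize}
A character $\chi=(\psi,\gamma)$ is \emph{regular} if $\psi\ne1$ and $\nu_\chi(\varnothing)=1/q$. It is \emph{balanced} if $\psi\ne1$ and $\nu_\chi=\pi$. Put
\[
\tau_\psi=\frac{\pi-\eta\nu_\psi}{1-\eta}.
\]
Since $\pi(S)\ge1/q>\eta$, this is a probability vector with positive rational entries. For $\psi\ne1$, the character $(\psi,\gamma)$ is regular if and only if $\nu_\gamma(\varnothing)=\tau_\psi(\varnothing)$, and balanced if and only if $\nu_\gamma=\tau_\psi$.

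For $p\in P$, a \emph{$p$-move} changes a rational probability vector $\nu$ by transferring a rational amount $\alpha$, $0<\alpha\le\nu(S)/q$, from some $S$ to $S\mathbin\triangle\{p\}$. Any positive rational amount $\alpha<\nu(S)$ can be transferred from $S$ to $S\mathbin\triangle\{p\}$ by finitely many $p$-moves: split it into parts not exceeding $(\nu(S)-\alpha)/q$.

\begin{lemma}\label{l:move}
Let $\gamma\in\Gamma$, let $\nu'$ be obtained from $\nu_\gamma$ by a $p$-move, and let $N>1$ be a power of $p$. Then there is a subgroup $Z\le\Gamma$ of order $N$ such that $\nu_{\gamma\zeta}=\nu'$ for all $\zeta\in Z\setminus\{1\}$.
\end{lemma}
\begin{proof}
Let the move transfer $\alpha$ from $S$. Put $\beta=1/q_p$ if $p\in S$, and $\beta=1-1/q_p$ otherwise. As $\beta\ge1/q$, we have $\alpha/\beta\le\nu_\gamma(S)$. Choose finitely many disjoint half-open intervals with rational ends, of total length $\alpha/\beta$, on each of which $\gamma$ is constant and has type $S$.

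Let $V$ be the elementary group of order $N$. Divide each chosen interval into equal parts labeled by the elements of $\Hom(A,V)$. For $\varphi\in\widehat V$, let $\zeta_\varphi$ equal $\varphi\circ h$ on the parts labeled by $h$, and $1$ outside the chosen intervals. The map $\varphi\mapsto\zeta_\varphi$ is a homomorphism; let $Z$ be its image.

If $\varphi\ne1$, then by (U) the values of $\zeta_\varphi$ on each chosen interval are uniformly distributed over the $q_p$ characters of type $\varnothing$ or $\{p\}$. In particular, $|Z|=N$. Further, $\gamma\zeta_\varphi$ has type $S\mathbin\triangle\{p\}$ on the proportion $\beta$ of each chosen interval and type $S$ on the rest of it. So $\nu_{\gamma\zeta_\varphi}=\nu'$.
\end{proof}

\subsection{Construction of the solution}

\begin{proposition}\label{p:int}
For every $\delta>0$, there are $m\ge1$ and functions $a,b:R\times A^m\to\ZZ[1/q]$ such that
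\begin{itemize}
\item[\rm(a)] $a$ is in the complex span of the regular characters, and $|a|\le\delta$ everywhere;
\item[\rm(b)] $b$ is in the complex span of the balanced characters;
\item[\rm(c)] $1/r+a+b$ takes only integer values.
\end{itemize}
\end{proposition}
\begin{proof}
Call a regular character $(\psi,\gamma)$ \emph{pure} if $\nu_\gamma$ is concentrated on $\varnothing$ and $\{p\}$ for some $p\in P$.

\medskip\noindent
Claim (*). \emph{The constant $1/r$ is congruent to a combination of pure characters.}

Let $r_p=|R_p|$. The number $1/r$ is an integer combination of the numbers $1/r_p$, $p\mid r$, so it suffices to treat one of them. The characters of $R$ of type $\varnothing$ or $\{p\}$ form a group of order $r_p$. Hence,
\[
\frac1{r_p}\equiv-\frac1{r_p}\sum_{\psi\text{ of type }\{p\}}(\psi,1).
\]
For $\gamma=1$, the vector $\nu_\gamma$ is concentrated on $\varnothing$. For every $\psi$ in the sum, fix a sequence of $p$-moves that transfers the amount $1-\tau_\psi(\varnothing)<1$ from $\varnothing$ to $\{p\}$. For each move in turn, replace every current term with this $\psi$ according to~\eqref{eq:replace}, where $Z$ is given by Lemma~\ref{l:move} with $N=r_p$. The coefficients remain integer multiples of $1/r_p$, so \eqref{eq:replace} is always applicable. After the last move, all the characters are pure. This proves (*).

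\medskip\noindent
Claim (**). \emph{Let $\chi$ be pure, $c\in\ZZ[1/q]$, and $\delta'>0$. Then $c\chi\equiv a'+b'$, where $b'$ is a combination of balanced characters and $a'$ is a combination of regular characters in which the absolute values of the coefficients sum to at most $\delta'$.}

Let $\chi=(\psi,\gamma)$, with $\nu_\gamma$ concentrated on $\varnothing$ and $\{p\}$. We first show that $\nu_\gamma$ can be turned into $\tau_\psi$ by finitely many moves \emph{between nonempty sets}. Join two nonempty subsets of $P$ if they differ in one element. This graph is connected. Go through its vertices $S\ne\{p\}$ in the order of increasing distance from $\{p\}$, and carry the amount $\tau_\psi(S)$ from $\{p\}$ to $S$ along a shortest path. Every vertex $S'$ that passes this amount on retains at least $\tau_\psi(S')>0$. So each transfer can be done by finitely many moves. The result is $\tau_\psi$, because $\nu_\gamma(\varnothing)=\tau_\psi(\varnothing)$.

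We now prove the conclusion of (**) for every regular $\chi=(\psi,\gamma)$ such that $\nu_\gamma$ can be turned into $\tau_\psi$ by $j$ moves between nonempty sets. We use induction on $j$. If $j=0$, take $a'=0$ and $b'=c\chi$. Otherwise, apply Lemma~\ref{l:move} to the first move, with $N\ge2/\delta'$, and put $c'=\lfloor cN\rfloor/N$. By~\eqref{eq:replace},
\[
c\chi\equiv(c-c')\chi-c'\sum_{\zeta\in Z\setminus\{1\}}\chi\zeta,\qquad |c-c'|\le\delta'/2.
\]
The move does not involve $\varnothing$, so every $\chi\zeta$ is regular; it needs only $j-1$ further moves. Applying the induction hypothesis to each term of the sum, with $\delta'/(2N)$ in place of $\delta'$, we get (**).

\medskip
By (*) and (**), there are combinations $a_0$ of regular characters and $b_0$ of balanced characters such that $1/r+a_0+b_0\equiv0$ and the sum of the absolute values of the coefficients of $a_0$ is as small as we wish. Choose $m$ suitable for all the characters involved.

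It remains to make the values rational. Let $\lambda:\QQ(\omega)\to\QQ$ take the coefficient of $1$ in the power basis $1,\omega,\omega^2,\dots$ of $\QQ(\omega)$. This map is $\QQ$-linear, fixes $\QQ$, and sends $\ZZ[\omega]$ to $\ZZ$. Put $a=\lambda\circ a_0$ and $b=\lambda\circ b_0$. These functions have values in $\ZZ[1/q]$ and satisfy (c). Like every $\QQ$-linear map $\QQ(\omega)\to\mathbb C$, the map $\lambda$ is a complex linear combination of the field embeddings. So
\[
\lambda\circ\chi=\sum_{j\in[q],\ \gcd(j,q)=1}\lambda_j\chi^j,
\]
with constants $\lambda_j$ that depend only on $q$. Raising to a power coprime to $q$ preserves types, and hence it preserves both regular and balanced characters. This gives (b) and, if the coefficients of $a_0$ are small enough, (a).
\end{proof}

\section{Perfect colorings and multifold $1$-perfect codes}\label{s:main}

\subsection{A coloring with eigenvalue $0$}

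By Lemma~\ref{l:eig}, items (a) and (b) of the next proposition give a perfect coloring with eigenvalue $0$. Items (c) and (d) will allow us to vary its parameters.

\begin{proposition}\label{p:zero}
Let $r\ge2$ divide a power of $q$. There are an elementary group $G$, a map $f:G\to[r]$, a set $X\subseteq\widehat G$, a nonempty check system $\cL$, and a signed check system $\cD$ on $G$ such that
\begin{itemize}
\item[\rm(a)] each $f_j-1/r$ is in the span of $X$;
\item[\rm(b)] $\wt_{\cL}$ equals $(1-1/q)|\cL|$ on $X$;
\item[\rm(c)] $\wt_{\cD}$ equals $r/\gcd(r,q)$ on $X$;
\item[\rm(d)] $\cL$ contains the zero homomorphism and every homomorphism occurring in $\cD$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $R$ be the elementary group of order $r$. If $q$ is a prime power, take $G=R$, a bijection $f$, the set $X=\widehat R\setminus\{1\}$, and $\cL=\Hom(A,R)$; the claims follow from (U) and Lemma~\ref{l:signed}. So we assume that $k=|P|\ge2$.

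\medskip\noindent
\emph{The group.}
Take $m$, $a$, $b$ from Proposition~\ref{p:int} with $\delta=1/(4r^2)$, and put $G_0=R\times A^m$. Let $D$ be a power of $q$ such that $Db$ is integer-valued. Choose
\[
N_0\ge\max\{D,\ 2^{k+2}r^2D\max|b|\}.
\]
Let $N_p\ge N_0$, $p\in P$, be the prime powers given by Corollary~\ref{c:round} with $\delta=1/(2r)$. Let $F$ be the elementary group with $|F_p|=N_p$, and put $G=G_0\times F$. Numbering the elements of each $F_p$ arbitrarily, we also regard $F$ as the box $\prod_p[N_p]$. Its lines are the cosets of the subgroups $F_p$.

Let $X$ consist of the characters $(\chi,\varphi)\in\widehat G_0\times\widehat F$ of the following three kinds:
\begin{itemize}
\item[(1)] $\chi$ is regular and $\varphi=1$;
\item[(2)] $\chi$ is balanced and $\varphi$ is arbitrary;
\item[(3)] $\chi$ is arbitrary and $\varphi$ has type $P$.
\end{itemize}

\noindent
\emph{The coloring.}
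Define $\xi:F\to\{0,1\}$ by putting $\xi(y)=1$ if the fractional part of $\sum_py_p/N_p$ is less than $1/D$. The numbers $N_p$ are pairwise coprime, and $D$ divides their product. So the mean of $\xi$ is $1/D$. Along a line in direction $p$, the fractional parts are equally spaced with step $1/N_p$. Therefore, the mean of $\xi$ on every line is within $1/N_0$ of $1/D$.

Let $M_p$ be the operator of averaging along the lines in direction $p$, and let $\Pi=\prod_p(\mathrm{id}-M_p)$. All line sums of $\Pi\xi$ vanish. Put
\[
\xi'=\xi-\frac1D-\Pi\xi=(\mathrm{id}-\Pi)\Big(\xi-\frac1D\Big).
\]
The operator $\mathrm{id}-\Pi$ is a signed sum of $2^k-1$ nonempty products of the $M_p$. Hence, $|\xi'|\le2^k/N_0$.

Let $\kappa_1=\dots=\kappa_{r-1}=1$ and $\kappa_r=1-r$. For every $x\in G_0$, define two arrays on $F$:
\begin{align*}
B_x(y)_j&=\frac1r+\kappa_ja(x)-\kappa_jDb(x)\,\xi'(y),\\
E_x(y)_j&=\frac1r+\kappa_j\big(a(x)+b(x)\big)-\kappa_jDb(x)\,\xi(y).
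\end{align*}
They are arrays because $\sum_j\kappa_j=0$. They are equivalent because
\[
B_x(y)_j-E_x(y)_j=\kappa_jDb(x)\,(\Pi\xi)(y).
\]
The entries of $E_x$ are integers by Proposition~\ref{p:int}(c), since $\kappa_j\equiv1\pmod r$. Finally, by the bounds on $a$ and $\xi'$,
\[
B_x(y)_j\ge\frac1r-\frac1{4r}-\frac1{4r}=\frac1{2r}.
\]
So $B_x$ is $\frac1{2r}$-admissible, and it is equivalent to a coloring of $F$. We take this coloring as $f(x,\cdot)$.

As a function on $G$, the difference $B_x(y)_j-1/r$ is in the span of the characters of kinds (1) and (2). The function $f_j(x,y)-B_x(y)_j$ has zero sum over every coset of every $F_p$, and so it is in the span of the characters of kind (3). This proves (a).

\medskip\noindent
\emph{The check system.}
Let $\cL_0$ be the check system on $G_0$ that contains every element of $\Hom(A,R)$ exactly $m$ times and each of the $m$ coordinate embeddings $A\to A^m$ exactly $(2q-1)|\Hom(A,R)|$ times. The homomorphisms of the first sort make up the proportion $\eta$ of the list. Therefore, for a uniformly random member $\ell$ of $\cL_0$, the type of $\chi\circ\ell$ has distribution $\nu_\chi$.

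Let $\cL$ consist of all pairs $(\ell,h)$, where $\ell$ runs through $\cL_0$ and $h$ through $\Hom(A,F)$. It contains every homomorphism from $A$ to the subgroup $R\times F$ of $G$, including the zero one. If $\varphi$ has type $S$, then by (U) the proportion of pairs with $(\chi\circ\ell)(\varphi\circ h)=1$ is
\[
\frac1{q_S}\sum_{S'\subseteq S}\nu_\chi(S').
\]
For kind (1), this is $\nu_\chi(\varnothing)=1/q$. For kind (2), the sum is $\sum_{S'\subseteq S}\pi(S')=q_S/q$. For kind (3), the sum is $1$ and $q_S=q$. In all cases, the proportion is $1/q$, which proves (b).

\medskip\noindent
\emph{The signed system.}
For $p\in P$, put $H^{(p)}=R\times\prod_{p'\ne p}F_{p'}$. Every character in $X$ is nontrivial on every $H^{(p)}$. Indeed, the characters of kinds (1) and (2) are nontrivial on $R$, and those of kind (3) are nontrivial on each $F_{p'}$, of which $H^{(p)}$ contains at least one because $k\ge2$. By Lemma~\ref{l:signed}, there is a signed system of homomorphisms into $R\times F$ with constant weight $c(H^{(p)})$ on $X$.

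Every $c(H^{(p)})$ is a multiple of $c(R)$, has no prime divisors outside $P$, and contains $p$ to the same power as $c(R)$ does. So the greatest common divisor of these $k$ numbers is $c(R)=r/\gcd(r,q)$. A suitable integer combination $\cD$ of the $k$ signed systems satisfies (c) and (d).
\end{proof}

\subsection{Existence theorems}

\begin{theorem}\label{th:col}
Let $q\ge2$, and let $r\ge2$ divide a power of $q$. There are $\varepsilon>0$ and $w_0$ such that for all integers $w$ and $n$ with
\[
w\ge w_0,\qquad r\mid qw,\qquad (q-1)n\ge(1-\varepsilon)qw,
\]
the graph $H(n,q)$ has a perfect $r$-coloring with quotient matrix
\[
\frac{qw}{r}\,J+\big((q-1)n-qw\big)I .
\]
\end{theorem}
\begin{proof}
Take $G$, $f$, $X$, $\cL$, $\cD$ from Proposition~\ref{p:zero}. Put $n_1=|\cL|$, $w_1=(1-1/q)n_1$, and $r'=r/\gcd(r,q)$. Repeating $\cL$ if necessary, we may assume that $r'\mid w_1$. Let $K$ be the sum of the absolute values of the coefficients of $\cD$. We set $w_0=2Kw_1^2$ and $\varepsilon=1/(2n_1)$.

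The condition $r\mid qw$ means that $r'\mid w$. So $w=Lw_1+ur'$ with integers $L\ge2Kw_1$ and $0\le u<w_1$. By Proposition~\ref{p:zero}(d), all coefficients of $L\cL+u\cD$ are nonnegative; that is, it is an ordinary check system. All characters in $X$ have weight $w$ in it. The number of its nonzero members is at most
\[
L(n_1-1)+Kw_1\le L\Big(n_1-\frac12\Big)=(1-\varepsilon)\frac{qLw_1}{q-1}\le n .
\]
Adding or removing zero homomorphisms, we make its length equal to $n$. Now Lemma~\ref{l:eig} applies.
\end{proof}

\begin{theorem}\label{th:codes}
For all $q\ge2$ and $r\ge2$, there is $n_0$ with the following property. Let $n\ge n_0$, $0<s<r$, and $\gcd(s,r)=1$. Then $H(n,q)$ has a multifold $1$-perfect code of density $s/r$ if and only if \eqref{eq:nec} holds. In that case, the vertex set of $H(n,q)$ can be partitioned into $r$ codes, each of which is $\mu$-fold $1$-perfect with $\mu=((q-1)n+1)/r$.
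\end{theorem}
\begin{proof}
The necessity was shown in the introduction. Assume~\eqref{eq:nec}. Then $w=((q-1)n+1)/q$ is an integer, and $r\mid qw$. For large $n$, we have $w\ge w_0$ and $(q-1)n=qw-1\ge(1-\varepsilon)qw$. Theorem~\ref{th:col} gives a perfect $r$-coloring with quotient matrix $\mu J-I$. Every radius-$1$ ball contains exactly $\mu$ vertices of each color, and the union of any $s$ colors is a code of density $s/r$.
\end{proof}

Suppose that $r$ divides a power of $q$. Then $q-1$ is invertible modulo $\operatorname{lcm}(q,r)$, and so \eqref{eq:nec} holds for all large $n$ in one residue class modulo $\operatorname{lcm}(q,r)$. This gives the following.

\begin{corollary}
A number in $(0,1)$ is the density of a $q$-ary multifold $1$-perfect code if and only if it belongs to $\ZZ[1/q]$.
\end{corollary}

\begin{remark}
For every sufficiently large $\mu$, the graph $H((36\mu-1)/5,\,6)$ splits into $36$ codes that are $\mu$-fold $1$-perfect, provided that the length is an integer. For $\mu=1$, not even one such code exists~\cite{GP}. So the lower bound on $n$ in Theorem~\ref{th:codes} cannot be dropped.
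\end{remark}

A map $A^n\to[r]$ is \emph{$t$-resilient} if it takes all values equally often whenever any $t$ of its arguments are fixed.

\begin{corollary}
If $r\ge2$ divides a power of $q$, then there is $\varepsilon'>0$ such that for all large $n$ there exists a $t$-resilient perfect $r$-coloring of $H(n,q)$ with $t\ge(1-1/q+\varepsilon')n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:col} with the largest multiple $w$ of $r$ such that $(1-\varepsilon)qw\le(q-1)n$. A character of $A^n$ with $w$ nontrivial factors sums to zero if at most $w-1$ arguments are fixed. So the coloring is $(w-1)$-resilient.
\end{proof}

\section{Conclusion}

We have shown that multifold $1$-perfect codes of every arithmetically possible density exist over every alphabet, and that for a given density the two classical necessary conditions leave only finitely many exceptional lengths. In particular, the ratio $\mu/n$ can be arbitrarily small. By Remark~\ref{r:add}, additive codes cannot achieve this when $q$ is not a prime power.

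The threshold $n_0$ given by our proof is very large, mainly because of the branching in Proposition~\ref{p:int}. It would be interesting to know whether, for fixed $q$, it can be made polynomial in $r$.

Our method requires $\mu$ to be large compared with $r$, and so it says nothing about the classical case $\mu=1$. A natural intermediate question is whether, for some $q$ that is not a prime power and some fixed $\mu$, there are $\mu$-fold $1$-perfect codes of arbitrarily large length.

\end{document}
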